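\documentclass[onecolumn,a4paper]{IEEEtran}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\lx{\langle x\rangle}

\begin{document}
\title{Constant Order Asymptotics for Random Number Generation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many copies of a distribution $Q$ can be generated from $n$ copies of a distribution $P$ with a prescribed fidelity. For non-uniform $P$ and $Q$ on finite sets, Kumagai and Hayashi determined this number up to $o(\sqrt n)$. We determine it up to $o(1)$ before rounding to an integer, both for deterministic maps and under the majorization condition, with no further assumption on $P$ and $Q$. There is no term of order $\log n$. The constant terms of the two problems coincide if and only if both distributions are non-lattice. The cases in which one distribution is uniform are expanded to the same order.
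\end{abstract}

\section{Introduction}

Random number generation turns samples of a given source into approximate samples of a target. Let $L^D_n$ be the largest number of copies of $Q$ that a deterministic map produces from $n$ copies of $P$ with fidelity at least $\nu$. Let $L^M_n$ be the corresponding number when every distribution majorizing $P^n$ is allowed as the output. The first order rate $a$ is the ratio of the entropies \cite{Han}, and second order rates with a uniform source or target were studied in \cite{Hay1,NH}. For two non-uniform distributions, Kumagai and Hayashi \cite{KH1,KH2} proved that both numbers equal
\begin{equation}\label{known}
an+b\sqrt n+o(\sqrt n),
\end{equation}
where $b$ is determined by a Rayleigh-normal distribution. Their result has been extended to thermomajorization \cite{CTK1} and to moderate deviations, where the third order term was left as an open question \cite{CTK2}. There are analogues in total variation for dichotomies \cite{LB} and, with remainder $O(\log n)$, for channels \cite{OB}. Constant order terms are known for problems that involve a single information spectrum, such as classical and quantum compression \cite{Str,Hay2,FG}. To our knowledge, the remainder in (\ref{known}) has not been improved.

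In this paper, we expand the maximal fidelity up to $o(n^{-1/2})$ for all non-uniform $P$ and $Q$ (Theorem \ref{main}). Unless $\log P$ and $\log Q$ are lattice variables with commensurable spans, this gives
\[
L^*_n=\lfloor an+b\sqrt n+c^*+o(1)\rfloor,\qquad *\in\{D,M\},
\]
with constants $c^D\le c^M$. In the commensurable case, the constants become continuous periodic functions of a phase (Theorem \ref{number}). The constant $c^M$ is always explicit, and $c^D=c^M$ if both distributions are non-lattice. Otherwise $c^D<c^M$, and $c^D$ contains the value of a linear program that depends only on the two spans and the phase.

The one-shot majorization problem is solved in \cite{VJN}; see also \cite{Mer}. We start instead from the optimizer of the Gaussian limit problem, due to \cite{KH1,KH2}, and perturb it. We regard a deterministic map as a packing of the atoms of $P^n$ into bins. Packing by patterns goes back to \cite{GG}, and our greedy step is in the spirit of the comparisons of aggregation with majorization in \cite{Li,Com}. Smoothing the spectrum by an exponential variable is also used in \cite{MPST}.

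Section II formulates the problem and gives two one-shot lemmas. Section III recalls the first and second order theory. Section IV deals with a uniform source or target. Section V, which does not depend on Section IV, contains the main result, and Section VI concludes.

\section{One-Shot Formulation}

Logarithms are natural, and $P,Q$ are strictly positive distributions on finite sets $\mathcal X,\mathcal Y$ with at least two points. For non-negative vectors put $F(R,R')=\sum_y\sqrt{R(y)R'(y)}$. We write $P\prec P'$ if, for every $l$, the $l$ largest entries of $P'$ have at least the sum of the $l$ largest entries of $P$. Define
\begin{gather*}
F^D(P\to Q)=\max_{W:\mathcal X\to\mathcal Y}F(W(P),Q),\qquad
F^M(P\to Q)=\max_{P\prec P'\text{ on }\mathcal Y}F(P',Q),\\
L^*_n=L^*_n(P,Q|\nu)=\max\{L\mid F^*(P^n\to Q^L)\ge\nu\}.
\end{gather*}
Since $P\prec W(P)$, we have $F^D\le F^M$. Taking marginals shows that $F^*(P^n\to Q^L)$ is non-increasing in $L$.

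The \emph{level} of a number $p>0$ is $-\log p$. For a non-negative vector $R$, the measure $m_R$ places each positive entry of $R$, as a mass, at its level. We write $m_R(>s)$ for $m_R((s,\infty))$. Throughout, $Z$ is an independent exponential variable with mean $1$, and
\[
S_R(s):=\sum_y\min\{R(y),e^{-s}\}=\E\,m_R(>s-Z).
\]

\begin{lem}\label{maj}
If $P\prec P'$, then $S_{P'}\le S_P$. Conversely, if a non-negative vector $P'$ on $\mathcal Y$ satisfies $S_{P'}\le S_P$, then $F^M(P\to Q)\ge F(P',Q)$.
\end{lem}
\begin{IEEEproof}
Let $\bar C_R(l)$ be the sum of all but the $l$ largest entries of $R$. Then
\begin{equation}\label{leg}
S_R(s)=\min_{l\ge0}\{\bar C_R(l)+le^{-s}\},\qquad \bar C_R(l)=\sup_s\{S_R(s)-le^{-s}\}.
\end{equation}
So $S_{P'}\le S_P$ is equivalent to $\bar C_{P'}\le\bar C_P$. For the converse, add the missing mass to the largest entry of $P'$.
\end{IEEEproof}

Now call the atoms of $P$ \emph{items}, and call the entries of a non-negative vector $P'$ on $\mathcal Y$ \emph{bins}.

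\begin{lem}\label{greedy}
Let $P'$ have total mass at most $1$. Suppose that some items have been placed in bins, leaving free space $c_y\ge0$ in bin $y$, and put
\[
\mathcal D(s)=\sum_y\min\{c_y,e^{-s}\}+(\text{mass of the placed items of level}>s).
\]
Let $\delta\ge0$. If $\mathcal D(s)\le m_P(>s)+\delta$ at the level $s$ of every unplaced item, then $F^D(P\to Q)\ge F(P',Q)-\sqrt\delta$.
\end{lem}
\begin{IEEEproof}
Take the unplaced items in decreasing order of size. Put each in a bin where it fits, and reject it if there is none. If no item is rejected, no free space remains. Otherwise let $s$ be the level of the last rejected item. At its rejection the free space was at most $\sum_y\min\{c_y,e^{-s}\}$, and afterwards all remaining items of level $>s$ were placed. So the final free space is at most $\mathcal D(s)-m_P(>s)\le\delta$. Map placed items to their bins and rejected items arbitrarily. If $\delta_y$ is the final free space in bin $y$, the loss of fidelity is at most $\sum_y\sqrt{\delta_yQ(y)}\le\sqrt\delta$.
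\end{IEEEproof}

\section{First and Second Order Asymptotics}

For a distribution $R$, let $H_R,V_R,T_R$ be the mean, the variance and the third central moment of $-\log R$ under $R$. Let $\iota_R$ be the level of one fixed atom. If $R$ is non-uniform, its \emph{span} $d_R$ is the largest $d>0$ such that all levels lie in $\iota_R+d\Z$. If there is no such $d$, then $d_R=0$ and $R$ is \emph{non-lattice}. Every non-uniform binary distribution has a positive span.

For $d>0$, the \emph{comb} $\omega=\omega(d,\theta)$ is the measure $d\sum_{j\in\Z}\delta_{\theta+jd}$, and $\psi_\omega(s)=d/2-((s-\theta)\bmod d)$. The comb $\omega(0,\theta)$ is Lebesgue measure, with $\psi_\omega=0$. Put $\pi_\omega(s)=\E\,\psi_\omega(s-Z)$. Then
\begin{equation}\label{comb}
\omega((s,s'])=s'-s+\psi_\omega(s')-\psi_\omega(s),\qquad
\int_{t\le s}e^{t-s}d\omega(t)=1+\psi_\omega(s)-\pi_\omega(s).
\end{equation}
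For $d>0$ and $r=(s-\theta)\bmod d$, this gives $\pi_\omega(s)=1+d/2-r-de^{-r}/(1-e^{-d})$. This function is Lipschitz and has mean zero. Its maximum is $\log\frac{\sinh(d/2)}{d/2}$ and its minimum is $1-\frac d2\coth\frac d2$.

Let $\Phi,\phi$ be the standard normal distribution function and density, and let $\lx=1+|x|$. We use two classical results. Let $X$ be the level of a sample of $R^k$, where $R$ is non-uniform. Put $\omega=\omega(d_R,k\iota_R)$ and $s=kH_R+x\sqrt{kV_R}$. Esseen's theorem \cite[\S\S42--43]{GK} states that, uniformly in $x$,
\begin{equation}\label{esseen}
\Pr\{X\le s\}=\Phi(x)+\frac{\phi(x)}{\sqrt{kV_R}}\Big(\frac{T_R}{6V_R}(1-x^2)+\psi_\omega(s)\Big)+o(k^{-1/2}).
\end{equation}
In particular, $X$ lies in any unit interval with probability $O(k^{-1/2})$. By Cram\'er's theorem \cite[Ch.~VIII]{Pet}, for $|x|\le k^{1/6}$ both tails of $X$ agree with the normal tails up to a factor $1+O(\lx^3/\sqrt k)$. Hence
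\begin{equation}\label{cramer}
|\Pr\{X\le s\}-\Phi(x)|\le C\lx^2\phi(x)/\sqrt k\qquad(|x|\le k^{1/6}).
\end{equation}

We next recall the second order result in the normalization of \cite{KH2}. For non-uniform $P,Q$ and $b\in\R$, put
\[
a=H_P/H_Q,\qquad v=aV_Q/V_P,\qquad \mu=bH_Q/\sqrt{V_P}.
\]
Let $G,g$ be the distribution function and density of $N(\mu,v)$. Define an interval $J$ and a distribution function $A$, with $A=\Phi$ on $J$, as follows.
\begin{itemize}
\item If $v>1$, the equation $\phi/g=\Phi/G$ has a unique root $\alpha$. Put $J=(\alpha,\infty)$, and $A=\frac{\Phi(\alpha)}{G(\alpha)}G$ off $J$.
\item If $v<1$, the equation $\phi/g=(1-\Phi)/(1-G)$ has a unique root $\beta$. Put $J=(-\infty,\beta)$, and $1-A=\frac{1-\Phi(\beta)}{1-G(\beta)}(1-G)$ off $J$.
\item If $v=1$, assume $b>0$ and put $J=\R$.
\end{itemize}
Put $f=A'$ and $F_0(b)=\int\sqrt{fg}$. By \cite{KH1,KH2}, both maximal fidelities tend to $F_0(b)$ when $L=an+b\sqrt n+O(1)$, and $F_0$ takes every value in $(0,1)$. In the excluded case $v=1$, $b\le0$, the limit is $1$.

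\begin{lem}\label{lam}
The function $\lambda=\sqrt{g/f}$ is continuous, is constant off $J$, and has $\lambda'>0$ on $J$. Moreover $\int\lambda\phi=\int g/\lambda=F_0(b)$. At distance at least $1$ from $J$, we have $A-\Phi\ge c_0(f+\phi)/\lx$ for some $c_0>0$.
\end{lem}
\begin{IEEEproof}
Let $v>1$. On $(-\infty,\alpha]$, the function $\log(f/\phi)$ is a strictly convex quadratic that vanishes at $\alpha$. Since $A-\Phi$ vanishes at $-\infty$ and at $\alpha$, the point $\alpha$ is the larger of two distinct roots. Hence $A>\Phi$ on $(-\infty,\alpha)$, and $(g/\phi)'>0$ on $J$. As $x\to-\infty$, we have $\phi=o(f)$ and $A\asymp f/|x|$, which gives the last claim. Off $J$, the function $\lambda$ is constant and $f,\phi$ have equal mass, so $\int\lambda\phi=\int\lambda f=\int g/\lambda$. The case $v<1$ is symmetric, and the case $v=1$ is immediate.
\end{IEEEproof}

\section{Constant Order Asymptotics for Uniform Distribution}

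Suppose that exactly one of $P,Q$ is uniform. Let $R^k$ be the non-uniform one of $P^n,Q^L$, with $X$ and $\omega$ as in (\ref{esseen}). Put $z=\Phi^{-1}(\nu^2)$ and
\begin{gather*}
q(x)=kH_R+x\sqrt{kV_R}+\frac{T_R}{6V_R}(x^2-1),\\
\Lambda_3(r)=\min\{1,e^r\},\qquad \Lambda_1=2\sqrt{\Lambda_3}-\Lambda_3,\qquad
\Lambda_2(r)=\min_{j\in\Z,\,j\ge0}\big(\sqrt{je^r}-1\big)^2,\\
I_i(s)=s+\int\big(r+\psi_\omega(s+r)\big)\,d\Lambda_i(r).
\end{gather*}

\begin{thm}\label{unif}
Let $0<\nu<1$. In each case below, if $\Delta$ stays bounded, then
\[
F^*(P^n\to Q^L)=\nu+\frac{\phi(z)}{2\nu\sqrt{kV_R}}\,\Delta+o(n^{-1/2}).
\]
\begin{itemize}
\item[(i)] $Q$ is uniform and $*\in\{D,M\}$: $\Delta=q(-z)-I_1(s)$, with $s=LH_Q-2\log\nu$.
\item[(ii)] $P$ is uniform and $*=D$: $\Delta=I_2(s)-q(z)$, with $s=nH_P-2\log\nu$.
\item[(iii)] $P$ is uniform and $*=M$: $\Delta=\min_r\{e^{-r}+I_3(s+r)\}-q(z)$, with $s=nH_P+\log(\sqrt{LV_Q}/\phi(z))$.
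\end{itemize}
\end{thm}

Case (iii) is the expansion for fixed-length source coding \cite{Str,Hay2}, and is included for comparison. By monotonicity in $L$, the sign of $\Delta$ decides whether $L\le L^*_n$, unless $\Delta=o(1)$. Thus $L^D_n$ has no $\log n$ term in either case, while for uniform $P$ we have $L^M_n-L^D_n=\frac{\log n}{2H_Q}+O(1)$.

\begin{IEEEproof}
Each $\Lambda_i$ is absolutely continuous, has limits $0$ and $1$ at $-\infty$ and $\infty$, and satisfies $\int(1+|r|)\,|d\Lambda_i|<\infty$. In particular $I_i(s)-s$ is bounded and uniformly continuous. Integrating (\ref{esseen}) against $d\Lambda_i$ gives, uniformly for bounded $t-q(x)$,
\begin{equation}\label{sm}
\E\Lambda_i(X-t)=1-\Phi(x)+\frac{\phi(x)}{\sqrt{kV_R}}\big(q(x)-I_i(t)\big)+o(k^{-1/2}).
\end{equation}
Let $N$ be the support size of the uniform one of $P^n,Q^L$.

(i) Choose $t$ with $S_{P^n}(t)=Ne^{-t}$, and put $\tau=e^{-t}$. The function $e^tS_{P^n}(t)$ is monotone and $S_{P^n}(t)=\E\Lambda_3(X-t)$, so (\ref{sm}) gives $t=s+O(n^{-1/2})$. Let $P'$ consist of the atoms of $P^n$ larger than $\tau$, completed to $N$ entries by copies of $\tau$. It has total mass $1$.

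The function $\Psi(p)=p\Lambda_1(-\log p-t)/\sqrt\tau$ is concave, and linear on $[0,\tau]$. It satisfies $2\sqrt p\le\Psi(p)+\sqrt\tau$, with equality for $p\ge\tau$. Sums of a concave function do not increase under majorization, so
\[
2F^M\le\sqrt{N\tau}+\E\Lambda_1(X-t)/\sqrt{N\tau}=2F(P',Q^L).
\]
By (\ref{sm}), the middle term is twice the claimed expansion.

There are $O(N/\sqrt n)$ items of level at most $t+1$, so each can be placed alone in a bin of $P'$. For $s'>t+1$ we then have $\mathcal D(s')\le Ne^{-s'}=(\nu^2+o(1))e^{t-s'}$. By (\ref{esseen}), this is at most $m_{P^n}(>s')$ for $s'\le t+\sqrt n$. Beyond that point it is at most $e^{-\sqrt n}$. Lemma \ref{greedy} gives $F^D\ge F(P',Q^L)-e^{-\sqrt n/2}$.

(ii) Here $F^D$ is the maximum of $\sum_y\sqrt{j_yQ^L(y)/N}$ over integers $j_y\ge0$ with sum $N$. The summands are concave in $j_y$, so Lagrange duality is exact:
\[
2F^D=\min_{l>0}\Big\{l+\frac{1-\E\Lambda_2(X-\log N+2\log l)}{l}\Big\}.
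\]
The bracket is convex in $l$. By (\ref{sm}), it equals $l+\nu^2/l$ plus $k^{-1/2}$ times a locally bounded equicontinuous function, up to $o(k^{-1/2})$. Hence the minimum is the value at $l=\nu$, up to $o(k^{-1/2})$.

(iii) A distribution majorizes $P^n$ exactly when it has at most $N$ atoms. By (\ref{leg}),
\[
(F^M)^2=\min_t\{Ne^{-t}+1-\E\Lambda_3(X-t)\}.
\]
Put $t=s+r$ and apply (\ref{sm}). Convexity in $e^{-t}$ confines the minimum to bounded $r$.
\end{IEEEproof}

\section{Constant Order Asymptotics for Non Uniform Distribution}

From now on $P$ and $Q$ are non-uniform. We call them \emph{commensurable} if $d_P,d_Q>0$ and $d_P/d_Q$ is rational.

\subsection{The lattice corrections}

Near a typical level, the spectra of the bins and of the items look like combs $\omega$ and $\omega'$. The correction for majorization is
\[
\kappa^M(\omega,\omega')=\sup_s\{\pi_{\omega'}(s)-\pi_\omega(s)\}.
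\]

The correction for deterministic maps is the cost of cutting the bins into items. A \emph{cut} is a sequence $w_1\ge w_2\ge\dots\ge0$ with $\sum_iw_i\le1$. The cuts form a compact space $\mathcal W$ in the product topology. A cut divides a bin of level $t$ into pieces of levels $t-\log w_i$. Put
\[
U_w(r)=1-\sum_{i:\,w_i\ge e^{-r}}w_i\quad(r\ge0),\qquad U_w(r)=0\quad(r<0).
\]
If $\sum_iw_i=1$, then $\int U_w$ is the entropy $H(w)$. For a measure $\rho$ on $\R\times\mathcal W$, define its \emph{piece measure} and its \emph{backlog} by
\[
\int\sum_iw_i\,\delta_{t-\log w_i}\,d\rho(t,w),\qquad B_\rho(s)=\int U_w(s-t)\,d\rho(t,w).
\]
The backlog is the space in bins of level $\le s$ that is not covered by pieces of level $\le s$. A \emph{plan} from $\omega$ to $\omega'$ is a measure $\rho$ with first marginal $\omega$ and piece measure at most $\omega'$. Its \emph{cost} is
\[
\sup_s\{B_\rho(s)-\psi_\omega(s)+\psi_{\omega'}(s)\},
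\]
and $\kappa^D(\omega,\omega')$ is the infimum of the costs of all plans. Both corrections are unchanged by a common translation of the combs. We write
\[
\kappa^*(\theta)=\kappa^*\big(\omega(d_Q,0),\omega(d_P,\theta)\big).
\]

\begin{lem}\label{cpt}
Let $\rho_j$ be measures on $\R\times\mathcal W$. Suppose that their first marginals converge vaguely to $\omega$, and that their piece measures are bounded by measures converging vaguely to $\omega'$. If $\limsup_jB_{\rho_j}(s)\le\kappa+\psi_\omega(s)-\psi_{\omega'}(s)$ for almost every $s$, then $\kappa^D(\omega,\omega')\le\kappa$.
\end{lem}
\begin{IEEEproof}
As $\mathcal W$ is compact, a subsequence converges vaguely to some $\rho$ with first marginal $\omega$. Let $\chi\ge0$ be continuous with compact support. Since $w_i\le1/i$, the function $\sum_iw_i\chi(t-\log w_i)$ is continuous in $(t,w)$, and it is non-negative. So the piece measure of $\rho$ is at most $\omega'$. The function $1_{t<s}U_w(s-t)$ is non-negative and lower semicontinuous in $(t,w)$. So $B_\rho(s)\le\kappa+\psi_\omega(s)-\psi_{\omega'}(s)$ for almost every $s$. Right continuity of $U_w,\psi_\omega,\psi_{\omega'}$ and Fatou's lemma extend this to every $s$.
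\end{IEEEproof}

Put $\gamma(d)=d+\int_0^\infty\min\{d,e^{-r}\}dr$. Then $\gamma(d)\le d+1$, and $\gamma(d)\to0=\gamma(0)$ as $d\to0$.

\begin{lem}\label{kap}
Let $\omega,\omega'$ have spans $d,d'$.
\begin{itemize}
\item[(a)] $\kappa^D$ satisfies the triangle inequality, and $\kappa^D(\omega,\omega')\le\gamma(d)+\gamma(d')$.
\item[(b)] If $\omega=\omega'$, both corrections vanish. Otherwise $0\le\kappa^M(\omega,\omega')<\kappa^D(\omega,\omega')$.
\item[(c)] $\kappa^*(\theta)$ is lower semicontinuous and invariant under the closure of $d_P\Z+d_Q\Z$. If $P,Q$ are not commensurable, it is constant, and
\[
\kappa^M=\log\frac{\sinh(d_P/2)}{d_P/2}+\Big(\frac{d_Q}2\coth\frac{d_Q}2-1\Big),
\]
where a term with zero span is $0$.
\end{itemize}
\end{lem}
\begin{IEEEproof}
(a) Compose two plans by cutting each piece of the first according to the conditional law of the second. The resulting backlog is at most the sum of the two backlogs, which gives the triangle inequality.

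For $d>0$, let $w(\theta)$ be the greedy cut, which repeatedly removes from $1$ the largest element of $e^{-\theta-d\Z}$ that fits. For $r\ge d$ it has $U_{w(\theta)}(r)\le\min\{d,e^{d-r}\}$, so its entropy is at most $\gamma(d)$. From Lebesgue measure to $\omega(d,\theta)$, cut the bin at $t$ by $w(\theta-t)$. In the opposite direction, cut every bin by $w(\Theta)$ with $\Theta$ uniform on $[0,d)$. Both plans are $d$-periodic, and reduction modulo $d$ shows that their piece measures equal the required combs. By (\ref{comb}), the function in the definition of the cost is then constant. Averaging over a period shows that the constant is the mean entropy of the cuts, which is at most $\gamma(d)$. The triangle inequality through Lebesgue measure finishes the proof.

(b) If $\omega=\omega'$, use the cut $(1,0,\dots)$. In general $\kappa^M\ge0$, because $\pi_\omega$ and $\pi_{\omega'}$ have mean zero. Also $\kappa^D\ge m:=\sup(\psi_{\omega'}-\psi_\omega)$, because $B_\rho\ge0$. Let $\omega\ne\omega'$. Then $m>0$: evaluate at an atom of $\omega'$ if $d'\ge d$, and just left of an atom of $\omega$ otherwise. The integrals of $\psi_{\omega'}-\psi_\omega$ over intervals are bounded by a constant $C$. Hence $m-\pi_{\omega'}(s)+\pi_\omega(s)\ge e^{-r}(mr-C)$ for all $s$ and all $r>0$. Take $r>C/m$.

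(c) The function $\kappa^M$ is continuous, and $\kappa^D$ is lower semicontinuous by Lemma \ref{cpt}. Both have periods $d_P$ and $d_Q$, and both are trivially constant if a span is zero. A lower semicontinuous function is invariant under the closure of its group of periods. If $\kappa^M$ is constant, it equals $\sup_\theta\kappa^M(\theta)=\max\pi_{\omega'}-\min\pi_\omega$.
\end{IEEEproof}

When both spans are positive, restricting $t$ and $s$ to $[-r,r]$ turns the definition of $\kappa^D$ into a finite linear program. By Lemma \ref{cpt}, its value increases to $\kappa^D$ as $r\to\infty$.

In some cases $\kappa^D$ has a closed form. Let $d_Q=0$ and $d_P=\log k$ for an integer $k\ge2$. At an atom $s$ of $\omega'$, all pieces of level $\le s$ have sizes that are integer multiples of $e^{-s}$. So $B_\rho(s)\ge\int_0^\infty e^{-r}(e^r\bmod1)\,dr$, with equality for the greedy cuts, which are the digit expansions of \cite{KY}. Hence $\kappa^D=1-\gamma_{\rm E}+\frac12\log k$, where $\gamma_{\rm E}$ is Euler's constant.

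\subsection{The maximal fidelity}

Fix $b$, with $b>0$ if $v=1$. On $J$ we have $2\log\lambda=\log(g/\phi)$ and $\lambda'\phi=\frac12(x-\frac{x-\mu}v)\sqrt{\phi g}$. Put $\Gamma=\int_J\lambda'\phi>0$ and
\begin{gather*}
h(x)=\frac{T_P}{6V_P}(x^2-1)-\frac{T_Q}{6V_Q}\Big(\frac{(x-\mu)^2}v-1\Big)-\frac{\mu V_P}{2H_P}(x-\mu)-\log\frac{g(x)}{\phi(x)},\\
c^*(\theta)=\frac1{\Gamma H_Q}\int_J\Big(h(x)-\kappa^*\big(\theta-2\log\lambda(x)\big)\Big)\lambda'(x)\phi(x)\,dx .
\end{gather*}
In the variable $2\log\lambda$, the term with $\kappa^*$ is the convolution of a bounded function with an integrable one. So $c^*$ is bounded and continuous, and it has the periods of $\kappa^*$.

\begin{thm}\label{main}
Let $P,Q$ be non-uniform and $*\in\{D,M\}$. Let $L=an+b\sqrt n+c_n$ be integers with $c_n$ bounded, and put $\theta_{n,L}=n\iota_P-L\iota_Q$. Then
\[
F^*(P^n\to Q^L)=F_0(b)+\frac{\Gamma H_Q}{2\sqrt{nV_P}}\big(c^*(\theta_{n,L})-c_n\big)+o(n^{-1/2}).
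\]
\end{thm}

We prepare the proof. Put $\sigma=\sqrt{nV_P}$ and $x_n=\log n$, and write $x(t)=(t-nH_P)/\sigma$. The variables $s$ and $x$ are always related by $x=x(s)$. Let $\theta_n=\theta_{n,L}\bmod d_P$, or $\theta_n=0$ if $d_P=0$. It suffices to treat subsequences along which $c_n\to c$ and $\theta_n\to\theta$. With $\bar h=h-cH_Q$, we must prove
\begin{equation}\label{goal}
2\sigma(F^*-F_0)\to\int_J\big(\bar h-\kappa^*(\theta-2\log\lambda)\big)\lambda'\phi .
\end{equation}

Let $X,Y$ be the levels of samples of $P^n,Q^L$. Put $\omega_P=\omega(d_P,n\iota_P)$ and $\omega_Q=\omega(d_Q,L\iota_Q)$. Let $\omega_x$ be $\omega_Q$ translated by $2\log\lambda(x)$, so that $\kappa^*(\omega_x,\omega_P)=\kappa^*(\theta_n-2\log\lambda(x))$.

Up to $O(1/n)$, the first three cumulants of $x(Y)$ are $\mu+c_nH_Q/\sigma$, $v+\mu V_Q/(\sigma H_Q)$ and $vT_Q/(\sigma V_Q)$. Hence (\ref{esseen}) gives, uniformly,
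\begin{align}
\sigma(\Pr\{X\le s\}-\Phi(x))&=e_P(x)+\phi(x)\psi_{\omega_P}(s)+o(1),& e_P&=-\tfrac{T_P}{6V_P}\phi'',\label{EP}\\
\sigma(\Pr\{Y\le s\}-G(x))&=e_Q(x)+g(x)\psi_{\omega_Q}(s)+o(1),& e_Q&=-cH_Qg+\tfrac{\mu V_Q}{2H_Q}g'-\tfrac{vT_Q}{6V_Q}g''.\label{EQ}
\end{align}
By (\ref{cramer}), the left sides are $O(\lx^2\phi)$ and $O(\lx^2g)$ for $|x|\le4x_n$. On $J$ we have
\begin{equation}\label{hbar}
\bar h=e_Q/g-e_P/\phi-2\log\lambda .
\end{equation}
All inequalities below are meant for sufficiently large $n$.

\subsection{Direct part}

\emph{Step 1: the bins.}
Let $u\in C^1(\R)$ be independent of $n$, with $u=x^4f$ for large $|x|$. Put $A_n=A+u/\sigma$. On $[-4x_n,4x_n]$ we have $A_n'=f\cdot(1+O(x_n^5/\sigma))$ and $A_n<1$.

Order $\mathcal Y^L$ by decreasing probability, and divide $\R$ into consecutive intervals $\mathcal I_y$ with $\int_{\mathcal I_y}g=Q^L(y)$. Define
\[
P'(y)=\int_{\mathcal I_y}A_n'\quad\text{if }\mathcal I_y\subset[-x_n,x_n],\qquad P'(y)=0\quad\text{otherwise}.
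\]
The total mass of $P'$ is at most $1-A(-x_n)$. The intervals that contain $\pm x_n$ have exponentially small $g$-mass. So the Cauchy--Schwarz inequality on each $\mathcal I_y$, a Taylor expansion and an integration by parts give
\begin{equation}\label{fid}
F(P',Q^L)\ge\int_{-x_n}^{x_n}\sqrt{A_n'g}-o(1/\sigma)=F_0-\frac1{2\sigma}\int\lambda'u+o(1/\sigma).
\end{equation}

Let $\xi(s)=G^{-1}(\Pr\{Y\le s\})$. Then $\xi(s)=x+O(\lx^2/\sigma)$ for $|x|\le4x_n$. For bounded $x$, (\ref{EQ}) gives
\[
\xi(s)=x+\big(e_Q/g+\psi_{\omega_Q}(s)+o(1)\big)/\sigma .
\]
Suppose that $Q^L(y)$ has level $t$ and $P'(y)>0$. Then $\mathcal I_y\subset[\xi(t-1),\xi(t)]$. By the mean value theorem, $P'(y)$ has level $t+2\log\lambda(x(t))+o(1)$, uniformly in $y$.

The $P'$-mass of those $y$ with $t>s$ is at most $1-A_n(\xi(s))$, with equality up to $o(1/\sigma)$ for bounded $x$. Therefore
\begin{equation}\label{T1}
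m_{P'}(>s)\le1-A(x)-\big(u(x)-C\lx^2f(x)\big)/\sigma\qquad(|x|\le3x_n),
\end{equation}
where $C$ does not depend on $u$. Now let $x$ stay in a compact subset of $J$, and let $s$ stay a fixed positive distance away from the atoms of $\omega_x$. Then (\ref{hbar}) gives, uniformly,
\begin{equation}\label{T2}
m_{P'}(>s)=1-\Phi(x)-\Big(u+e_P+\phi\cdot\big(\bar h+\psi_{\omega_x}(s)\big)+o(1)\Big)\Big/\sigma .
\end{equation}
Near the atoms, monotonicity shows that (\ref{T2}) holds with $O(1)$ in place of $o(1)$.

\emph{Step 2: the choice of $u$.}
Fix a small $\eta>0$ such that $5\eta$ is less than every non-zero span, and put $K=\log(1/\eta)$. Average (\ref{T1}) at $s-K-1-Z$ over $Z$. The event $Z>\sigma$ is negligible, and on its complement $f$ changes by a factor at most $2e^{Z/2}$. Together with (\ref{cramer}), this gives a constant $C_1$, depending on $\eta$ but not on $u$, such that
\begin{equation}\label{T3}
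m_{P^n}(>s)-S_{P'}(s-K-1)\ge A-\Phi+\big(u-C_1\lx^2(f+\phi)\big)/\sigma\qquad(|x|\le2x_n).
\end{equation}

Let $J_k=\{x\in J\mid k\eta<2\log\lambda(x)<(k+1)\eta\}$. For finitely many $k$ choose compact intervals $\mathcal J_k\subset J_k$ such that the rest of $J$ has $(1+C_1)\int\lx^2\lambda'\phi\le\eta$. Choose $z_k\in[(k+2)\eta,(k+3)\eta]$ such that $\kappa^D(\theta-z_k)$ is within $\eta$ of its infimum over that interval. On $\mathcal J_k$ put
\[
\kappa_k=\kappa^M(\theta-2\log\lambda(x))\quad(*=M),\qquad
\kappa_k=\kappa^D(\theta-z_k)+2\gamma(\eta)+\eta\quad(*=D).
\]
Let $u_0=\phi\cdot(\kappa_k+C_2\eta K-\bar h)$ on $\mathcal J_k$, and $u_0=C_1\lx^2(f+\phi)$ elsewhere. Here $C_2>0$ is a constant that depends only on the spans and is fixed in Step 4.

The function $u_0$ is piecewise continuous. So we can choose $u$ as in Step 1 such that $u\ge u_0$ within distance $1$ of $J$ and $\int\lambda'u\le\int\lambda'u_0+\eta$. For $*=D$ and $x\in\mathcal J_k$ we have $\kappa^D(\theta-z_k)\le\kappa^D(\theta-2\eta-2\log\lambda(x))+\eta$. By the continuity of $c^*$, in both cases
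\begin{equation}\label{ucost}
\limsup_{\eta\to0}\int\lambda'u\le\int_J\big(\kappa^*(\theta-2\log\lambda)-\bar h\big)\lambda'\phi .
\end{equation}

We claim that
\begin{equation}\label{crude}
S_{P'}(s-K-1)\le m_{P^n}(>s)\qquad\text{if }x\le2x_n\text{ and }x\notin\textstyle\bigcup_k\mathcal J_k .
\end{equation}
For $|x|\le2x_n$ this follows from (\ref{T3}). Within distance $1$ of $J$ use $u\ge u_0$, and elsewhere use Lemma \ref{lam} and $x_n^5/\sigma\to0$. For $x<-2x_n$, the left side is at most $1-A(-x_n)\le1-\Phi(-x_n)\le m_{P^n}(>s)$.

By (\ref{fid}) and (\ref{ucost}), the lower bound in (\ref{goal}) follows once we show $F^*\ge F(P',Q^L)-o(1/\sigma)$.

\emph{Step 3: majorization.}
We verify $S_{P'}\le S_{P^n}$ and apply Lemma \ref{maj}. In the range of (\ref{crude}), the inequality follows from (\ref{crude}). For $x\in\mathcal J_k$, averaging (\ref{EP}) and (\ref{T2}) at $s-Z$ gives
\[
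\sigma\big(S_{P^n}(s)-S_{P'}(s)\big)=u+\phi\cdot\big(\bar h+\pi_{\omega_x}(s)-\pi_{\omega_P}(s)\big)+o(1)\ge C_2\eta K\phi+o(1)>0 .
\]
For $x\ge2x_n$, all bins are larger than $e^{-s}$. So $S_{P'}$ is linear in $e^{-s}$ there, whereas $S_{P^n}$ is concave in $e^{-s}$, and both vanish at $e^{-s}=0$. The inequality at $x=2x_n$ therefore extends to all larger $x$.

\emph{Step 4: deterministic maps.}
Fix $k$. Let $\hat\omega$ be $\omega_Q$ translated by $z_k+\theta_n-\theta$ if $d_Q>0$, and $\omega(\eta,0)$ otherwise. Let $\hat\omega'$ be $\omega_P$ if $d_P>0$, and $\omega(\eta,0)$ otherwise. Denote their spans by $\hat d,\hat d'$. By Lemma \ref{kap}(a), there is a plan $\rho$ from $\hat\omega$ to $\hat\omega'$ of cost at most $\kappa_k$. The plan may depend on $n$; the estimates below are uniform over plans.

We work with the levels whose $x$-values lie in a compact neighbourhood of $\mathcal J_k$ inside $J_k$. Round the levels of the bins up to atoms of $\hat\omega$, and the levels of the items down to atoms of $\hat\omega'$. If $d_Q>0$, the atoms of $\hat\omega$ lie between $\eta/2$ and $7\eta/2$ to the right of those of $\omega_x$. So in every case, the level of a bin moves by at most $4\eta$. The level of an item moves by less than $\eta$, and does not move if $d_P>0$.

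Let $N_t$ be the number of bins of rounded level $t$, and $N'_{t'}$ the number of items of rounded level $t'$. By (\ref{T2}) and (\ref{EP}), these bins and items have total masses $(1+o(1))\hat d\phi/\sigma$ and $(1+o(1))\hat d'\phi/\sigma$. Hence $N_t$ is exponentially large, and
\begin{equation}\label{counts}
N_te^{-t}\le(1+o(1))\,\hat d\,\phi(x(t))/\sigma,\qquad
N'_{t'}e^{-t'}\ge(1+o(1))\,\hat d'\phi(x(t'))/\sigma .
\end{equation}

The \emph{pattern} of a cut is the list of its entries $w_i\ge e^{-K}$. All pieces lie on atoms of $\hat\omega'$. So under the conditional law $\rho_t$ of the cut at $t$, the number of patterns is bounded independently of $n$ and $t$. Assign each pattern of probability $p$ to $\lfloor(1-\eta)pN_t\rfloor$ bins of rounded level $t$. At most $2\eta N_t$ of these bins remain without a pattern.

In a bin with a pattern, place one item of rounded level $t-\log w_i$ for each entry $w_i$ of the pattern. These items fit, by the directions of rounding. By (\ref{counts}), the number of items of rounded level $t'$ that we need is at most
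\[
(1-\eta+o(1))\frac{\phi(x(t'))}\sigma\,e^{t'}\sum_t\hat d\;\E_{\rho_t}\sum_iw_i1\{t-\log w_i=t'\}.
\]
The sum over $t$ is at most $\hat d'$, because $\rho$ is a plan. So there are enough items. Do this for every $k$. Different $k$ use different bins and items.

We now bound $\mathcal D(s)$. The level of a placed item exceeds that of its bin by at most $K+1$. Hence $\mathcal D(s)\le S_{P'}(s-K-1)$ for all $s$. This is at most $m_{P^n}(>s)$ in the range of (\ref{crude}), and at most $e^{-\sigma}$ for $x>2x_n$.

It remains to treat $x\in\mathcal J_k$. Let $\hat s$ be the last atom of $\hat\omega$ with $\hat s\le s$. In the following list of contributions to $\mathcal D(s)$, the implied constants depend only on the spans.
\begin{itemize}
\item Bins of level $>\hat s$, with their items, contribute at most $m_{P'}(>\hat s)$.
\item Items of level $>s$ and rounded level $\le s$ have mass $O(\eta)\phi/\sigma$. We omit them in the remaining cases.
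\item A bin of rounded level $<s-K$ contributes at most $e^{-s}$, and so does a bin to the left of the working range. By (\ref{counts}), the former contribute $O(e^{-K})\phi/\sigma=O(\eta)\phi/\sigma$ in total. The latter contribute an amount exponentially small in $\sigma$.
\item Bins of rounded level in $[s-K,s]$ without a pattern contribute $O(\eta K)\phi/\sigma$.
\item A bin of rounded level $t\in[s-K,s]$ with the pattern of $w$ contributes at most
\[
e^{-t}\big(e^{4\eta}-e^{-\eta}(1-U_w(s-t))\big)\le e^{-t}\big(U_w(s-t)+6\eta\big).
\]
By (\ref{counts}), the sum over these bins is at most $(B_\rho(s)+O(\eta K))\phi/\sigma$.
\end{itemize}
We have $\psi_{\omega_x}(\hat s)=\hat d/2+O(\eta)$ and $\psi_{\hat\omega}(s)=\hat d/2-(s-\hat s)$. So (\ref{T2}) gives
\[
m_{P'}(>\hat s)=1-\Phi(x)-\Big(u+e_P+\phi\cdot\big(\bar h+\psi_{\hat\omega}(s)+O(\eta)\big)\Big)\Big/\sigma .
\]
Also $B_\rho\le\kappa_k+\psi_{\hat\omega}-\psi_{\hat\omega'}$ and $\psi_{\hat\omega'}=\psi_{\omega_P}+O(\eta)$. Comparison with (\ref{EP}) yields
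\[
\sigma\big(m_{P^n}(>s)-\mathcal D(s)\big)\ge u+\phi\cdot\big(\bar h-\kappa_k-O(\eta K)\big).
\]
The right side is non-negative if $C_2$ exceeds the implied constant. Lemma \ref{greedy} now gives $F^D\ge F(P',Q^L)-e^{-\sigma/2}$. This completes the direct part.

\subsection{Converse part}

Let $P'$ now denote an optimal output for $F^*$. In both cases $P^n\prec P'$, so $\tilde B:=S_{P^n}-S_{P'}\ge0$ by Lemma \ref{maj}. We may pass to a subsequence that attains the upper limit of the left side of (\ref{goal}).

\emph{Step 1: a dual bound.}
Let $\lambda_n$ equal $\lambda$ on $[-x_n,x_n]$, extended continuously by constants. For $\eta>0$ put
\[
\bar\lambda_n(x)=\E\lambda_n(x+Z/\sigma),\qquad
\ell_n(x)=\bar\lambda_n\big(x+(2\log\lambda_n(x)-\eta)/\sigma\big).
\]
The function $\log\lambda_n$ is non-decreasing, is $O(x_n)$-Lipschitz, and is bounded by $O(x_n^2)$.

For $y\in\mathcal Y^L$ write $p=P'(y)$ and $q=Q^L(y)$. Put $\xi=x(-\log q)$, $\xi'=x(-\log p)$ and $\zeta=\log(p\lambda_n(\xi)^2/q)$, so that
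\[
\xi'=\xi+(2\log\lambda_n(\xi)-\zeta)/\sigma .
\]
Call $y$ \emph{good} if $|\zeta|\le\eta$, and \emph{bad} otherwise. Let $E_y=p\bar\lambda_n(\xi')+q/\ell_n(\xi)$. If $p=0$, then $y$ is bad and the first term is $0$.

For good $y$ we have $\bar\lambda_n(\xi')\ge\ell_n(\xi)$, and hence $2\sqrt{pq}\le E_y$. For any $y$ with $p>0$, the Lipschitz bound gives, with $\epsilon_n=O(x_n^3/\sigma)$,
\[
E_y\ge e^{-\epsilon_n(1+|\zeta|)}\big(p\lambda_n(\xi)+q/\lambda_n(\xi)\big)=2\sqrt{pq}\,e^{-\epsilon_n(1+|\zeta|)}\cosh(\zeta/2).
\]
So there is $\delta_\eta>0$ such that $2\sqrt{pq}\le(1-\delta_\eta)E_y$ for all bad $y$. Integration by parts gives
\[
\sum_yp\,\bar\lambda_n(\xi')=\E\bar\lambda_n(x(X))-\int\lambda_n'(x)\tilde B(s)\,dx .
\]
Therefore
\begin{equation}\label{dual}
2F^*\le\E\bar\lambda_n(x(X))+\E\frac1{\ell_n(x(Y))}-\int\lambda_n'\tilde B\,dx-\delta_\eta\sum_{y\text{ bad}}E_y .
\end{equation}

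We evaluate the two expectations. Integrate by parts and use Lemma \ref{lam}, (\ref{EP}) and (\ref{EQ}). The bound (\ref{cramer}) justifies dominated convergence, and the terms with $\psi$ vanish by the Riemann--Lebesgue lemma. We obtain
\[
\E\lambda_n(x(X))=F_0-\frac1\sigma\int\lambda'e_P+o(1/\sigma),\qquad
\E\frac1{\lambda_n(x(Y))}=F_0+\frac1\sigma\int\frac{\lambda'}{\lambda^2}e_Q+o(1/\sigma).
\]
The same computation shows that $\E\lambda_n(x(X))^2$ and $\E\lambda_n(x(Y))^{-2}$ are bounded, since $\lambda^2\phi$ and $g/\lambda^2$ have Gaussian tails.

Locally uniformly off the boundary of $J$,
\[
\sigma(\bar\lambda_n-\lambda_n)\to\lambda',\qquad
\sigma(1/\ell_n-1/\lambda_n)\to-(1+2\log\lambda-\eta)\lambda'/\lambda^2 .
\]
The left sides are $O(\lx\lambda_n)$ and $O(\lx^3/\lambda_n)$. All moments of $x(X)$ and $x(Y)$ are bounded, so H\"older's inequality gives uniform integrability. Using $g/\lambda^2=\phi$ on $J$ and (\ref{hbar}), we turn (\ref{dual}) into
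\begin{equation}\label{dual2}
2\sigma(F^*-F_0)\le\int_J(\bar h+\eta)\lambda'\phi-\sigma\int\lambda_n'\tilde B\,dx-\sigma\delta_\eta\sum_{y\text{ bad}}E_y+o(1).
\end{equation}
By the direct part, the left side is bounded below. Hence $\sum_{y\text{ bad}}E_y=O(1/\sigma)$ for each $\eta$.

\emph{Step 2: the local structure of $P'$.}
Let $\beta_{n,\eta}$ be the measure that places, for each bad $y$, the masses $p$ and $q$ at their levels. Its mass on any bounded range of $x$ is $O(1/\sigma)$. Since $ds=\sigma\,dx$, the function
\[
x\mapsto\sigma\int e^{-|t-s|}\,d\beta_{n,\eta}(t)
\]
tends to $0$ in $L^1_{\rm loc}$. Along a further subsequence it tends to $0$ for almost every $x$, simultaneously for $\eta=1,\frac12,\frac13,\dots$. Put
\[
k_n(x)=\sigma\tilde B(s)/\phi(x)-\pi_{\omega_x}(s)+\pi_{\omega_P}(s).
\]
These functions are uniformly bounded below. We claim that at every such $x\in J$,
\begin{equation}\label{claim}
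\liminf_nk_n(x)\ge\kappa^*(\theta-2\log\lambda(x)).
\end{equation}

Fix $x$, and take a subsequence along which $k_n(x)\to\kappa<\infty$. We may assume that $\omega_x$ and $\omega_P$, translated by $-s$, converge to combs $\omega$ and $\omega'$. By Lemma \ref{kap}(c), $\kappa^*(\omega,\omega')$ equals the right side of (\ref{claim}).

Let $m_n$ and $m_n'$ be $m_{P'}$ and $m_{P^n}$, translated by $-s$ and multiplied by $\sigma/\phi(x)$. By (\ref{EP}), $m_n'\to\omega'$ vaguely. Near $s$, a good $y$ has $p=q\lambda(x)^{-2}e^{\zeta+o(1)}$ with $|\zeta|\le\eta$, and the bad $y$ have negligible mass. Since $\eta$ is arbitrary and $g/\lambda^2=\phi$, (\ref{EQ}) gives $m_n\to\omega$ vaguely.

Both convergences extend to test functions that are $O(e^{-|t|})$ and continuous almost everywhere for the limit measure. Indeed, the bad part of $m_n$ tends to $0$ in this weighted norm. The good part of $m_n$, and the measure $m_n'$, have bounded mass on each unit interval in $[-\sigma,\sigma]$. The rest contributes $O(\sigma e^{-\sigma})$.

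Apply this to the test function $\min\{1,e^t\}-\min\{1,e^{t-r}\}$, whose integral against $\omega$ is $r+\pi_\omega(r)-\pi_\omega(0)$. We obtain, for every $r$,
\begin{equation}\label{loc}
\sigma\tilde B(s+r)/\phi(x)\to\kappa+\pi_\omega(r)-\pi_{\omega'}(r).
\end{equation}
Since $\tilde B\ge0$, this gives $\kappa\ge\kappa^M(\omega,\omega')$, which is (\ref{claim}) for $*=M$.

For $*=D$ we have $P'=W(P^n)$. For each $y$ with $P'(y)>0$, the probabilities of the points of $W^{-1}(y)$, divided by $P'(y)$, form a cut. These cuts define a measure $\rho_n$ with first marginal $m_n$ and piece measure $m_n'$. Its backlog is
\[
B_{\rho_n}(r)=(m_n-m_n')((-\infty,r])=\frac{\sigma\tilde B(s+r)}{\phi(x)}+\int_{t\le r}e^{t-r}\,d(m_n-m_n')(t).
\]
By (\ref{loc}) and (\ref{comb}), it tends to $\kappa+\psi_\omega(r)-\psi_{\omega'}(r)$ for almost every $r$. Lemma \ref{cpt} gives $\kappa\ge\kappa^D(\omega,\omega')$. This proves (\ref{claim}).

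\emph{Step 3: integration.}
The functions $\pi_{\omega_x}(s)$ and $\pi_{\omega_P}(s)$ are continuous periodic functions of mean zero, evaluated at translates of $\sigma x-2\log\lambda(x)$ and $\sigma x$. Their integrals against $\lambda_n'\phi\,dx$ therefore tend to $0$ by the Riemann--Lebesgue lemma. By Fatou's lemma and (\ref{claim}),
\[
\liminf_n\sigma\int\lambda_n'\tilde B\,dx=\liminf_n\int k_n\lambda_n'\phi\ge\int_J\kappa^*(\theta-2\log\lambda)\,\lambda'\phi .
\]
Insert this in (\ref{dual2}), drop the sum over bad $y$, and let $\eta\to0$. This gives the upper bound in (\ref{goal}) and completes the proof of Theorem \ref{main}.

\subsection{The number of copies}

\begin{thm}\label{number}
Let $P,Q$ be non-uniform, let $0<\nu<1$, and let $b$ satisfy $F_0(b)=\nu$. For $*\in\{D,M\}$, the number $L=L^*_n(P,Q|\nu)$ satisfies
\[
c^*(\theta_{n,L+1})-1-o(1)\le L-an-b\sqrt n\le c^*(\theta_{n,L})+o(1).
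\]
In particular $L^*_n=an+b\sqrt n+O(1)$. If $P,Q$ are not commensurable, then $c^*$ is a constant and
\[
L^*_n(P,Q|\nu)=\lfloor an+b\sqrt n+c^*+o(1)\rfloor .
\]
If $d_P=d_Q=0$, then $c^D=c^M=(\Gamma H_Q)^{-1}\int_Jh\lambda'\phi$. Otherwise, for every $\theta$,
\[
0<c^M(\theta)-c^D(\theta)\le(d_P+d_Q+2)/H_Q .
\]
\end{thm}
\begin{IEEEproof}
Let $C>\sup|c^*|+2$. By Theorem \ref{main}, the maximal fidelity exceeds $\nu$ at $\lfloor an+b\sqrt n-C\rfloor$ copies, and is below $\nu$ at $\lceil an+b\sqrt n+C\rceil$ copies. By monotonicity, $L^*_n-an-b\sqrt n$ is bounded. Applying Theorem \ref{main} to $L^*_n$ and to $L^*_n+1$ gives the two inequalities. The remaining claims follow from Lemma \ref{kap}, because $\omega_x=\omega_P$ holds for at most countably many $x\in J$ unless both spans vanish.
\end{IEEEproof}

As an example, let $H_P/V_P=H_Q/V_Q$, so that $v=1$. Then $\nu=e^{-\mu^2/8}$, and $\lambda'\phi/\Gamma$ is the density of $N(\mu/2,1)$. If $P,Q$ are not commensurable, $L^*_n$ is the integer part of
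\[
\frac{H_P}{H_Q}n+\frac{\sqrt{8V_P\log\nu^{-1}}}{H_Q}\sqrt n
+\frac{\log\nu^{-1}}{H_Q}\Big(\frac{T_P}{3V_P}-\frac{T_Q}{3V_Q}+\frac{2V_P}{H_P}\Big)-\frac{\kappa^*}{H_Q}+o(1).
\]

\section{Conclusion}

We have expanded the maximal fidelity between i.i.d. distributions up to $o(n^{-1/2})$. This replaces the remainder $o(\sqrt n)$ in the number of generated copies by rounding to an integer. For non-uniform distributions, deterministic maps lose only a bounded number of copies against majorization, and the constant terms agree exactly when both distributions are non-lattice. Among the cases treated, a $\log n$ term occurs only for majorization from a uniform source.

The maximal fidelity of an LOCC conversion between bipartite pure states is $F^M$ of their squared Schmidt coefficients \cite{Nie,VJN}. So the results for $*=M$ also give the constant order term for entanglement conversion.

Two points are not settled here. In the lattice case, $\kappa^D$ is characterized by a linear program, and we have a closed form only in special cases. We also give no rate of convergence for the $o(1)$ term.

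\end{document}
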